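\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[]{The Complexity of Completing a Magic Square\\
and of Recognizing a Distance Magic Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is NP-complete to decide whether a partially filled
$n\times n$ array can be completed to a magic square on the numbers
$1,2,\ldots,n^2$, and \#P-complete to count the completions. Both results
hold for semi-magic and pandiagonal squares as well, and with at most two
empty cells in every row, column, and broken diagonal. We also show that it
is NP-complete to decide whether a connected $4$-regular graph has a distance
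magic labeling. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, these graphs,
whose description was posed as a problem by Rao, have no good
characterization. The constants two and four are the least possible.
The reduction for magic squares has three ingredients:
\begin{enumerate}
\item
a pandiagonal magic square in which many entries can be prescribed;
\item
a twelve-cell configuration whose entries can change only by a common signed
shift; and
\item
an encoding of exact covers by such shifts, in which conservation of a sum of
squares excludes all unintended solutions.
\end{enumerate}
The order of the resulting square is linear in the size of the input formula.
On the algorithmic side, we decide completability in randomized time
$n^{O(n)}$ and polynomial space, although there may be $n^{\Theta(n^2)}$ ways
to fill the empty cells. A running time of $2^{O(n^{1-\epsilon})}$ would imply
a running time of $2^{O(m^{1-\epsilon})}$ for $3$-SAT with $m$ clauses.
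\end{abstract}

\maketitle

\section{Introduction}

\subsection{Magic squares and distance magic graphs}

A {\em square} of {\em order} $n$ is an $n\times n$ array that contains each of
the numbers $1,2,\ldots,n^2$ exactly once. We index its cells by pairs
$(r,c)\in\Z_n^2$. A {\em line} is a level set of one of the four linear forms
\begin{equation}
\label{eq:forms}
r,\qquad c,\qquad c+r,\qquad c-r
\end{equation}
on $\Z_n^2$, so the lines are the rows, the columns, and the $2n$ diagonals,
broken ones included. The {\em magic constant} is $n(n^2+1)/2$. A square is
\begin{enumerate}
\item
{\em semi-magic} if every row and every column sums to the magic constant;
\item
{\em magic} if the two main diagonals do so as well; and
\item
{\em pandiagonal} if all $4n$ lines do so.
\end{enumerate}
For the classical theory, see Andrews~\cite{Andrews1917}.
A {\em partial square} has distinct numbers from $\{1,2,\ldots,n^2\}$ in some
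of its cells, and its other cells are {\em empty}. A {\em completion} is a
square that agrees with it on the nonempty cells. Magic squares of every order
$n\geq 3$ are easy to construct. Whether it is NP-complete to decide if a
partial square has a magic completion has been asked publicly~\cite{CSTheory},
and we know of no earlier answer.

There is a similar notion for graphs. A {\em distance magic labeling} of an
$N$-vertex graph is a bijection from its vertices to $\{1,2,\ldots,N\}$ under
which all open neighborhoods have the same sum. A graph that has such a
labeling is {\em distance magic}; see Miller, Rodger, and
Simanjuntak~\cite{MillerRS2003} and the survey of Arumugam, Froncek, and
Kamatchi~\cite{ArumugamFK2011}. No regular graph of odd degree is distance
magic, and a $2$-regular graph is distance magic exactly when all of its
components are $4$-cycles. Rao~\cite{Rao2008} asked for a characterization in
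the first remaining case, that of $4$-regular graphs.

\subsection{Our results---hardness at the first nontrivial parameters}

We prove that both problems are NP-complete. Our first theorem treats the
three kinds of squares with a single reduction.

\begin{Thm}[Hardness of completing a magic square]
\label{thm:square}
There is a polynomial-time algorithm that, given a $3$-CNF formula $\varphi$
with $m$ clauses, constructs a partial square of order $O(m)$ such that
\begin{enumerate}
\item
every line contains at most two empty cells;
\item
every semi-magic completion is pandiagonal; and
\item
the number of semi-magic completions equals the number of satisfying
assignments of $\varphi$.
\end{enumerate}
Consequently, for semi-magic, magic, and pandiagonal squares alike, it is
NP-complete to decide whether a completion exists and \#P-complete to count
the completions. Moreover, it is coNP-complete to decide whether a given
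completion is the only one.
\end{Thm}

If every row has at most one empty cell, then the row sums determine all the
missing entries. Thus two empty cells per line is the exact threshold.

In our second theorem no labels are given in advance.

\begin{Thm}[Hardness of recognizing distance magic graphs]
\label{thm:graph}
It is NP-complete to decide whether a given connected $4$-regular simple graph
is distance magic.
\end{Thm}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no answer to Rao's problem
can provide an efficiently verifiable obstruction for every $4$-regular graph
that is not distance magic.

Exhaustive search over the completions of a partial square may take
$(n^2)!$ steps. Our third theorem lowers the exponent from $n^2\log n$ to
$n\log n$.

\begin{Thm}[An algorithm for general partial squares]
\label{thm:algorithm}
There is a randomized algorithm with one-sided error that decides whether a
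given partial square of order $n$ has a magic completion in time $n^{O(n)}$
and space $n^{O(1)}$. The same holds for semi-magic and for pandiagonal
completions.
\end{Thm}

The reduction in Theorem~\ref{thm:square} is linear. So, for any constant
$0<\epsilon<1$, improving this running time to $2^{O(n^{1-\epsilon})}$ would
give an algorithm for $3$-SAT that runs in time $2^{O(m^{1-\epsilon})}$.
To our knowledge no such algorithm is known. We state the consequence in this
form because refutations of the Exponential Time Hypothesis have recently been
announced~\cite{Anthropic2026,OpenAI2026}; see also~\cite{MIT2026}.

Earlier hardness results for completing classical arrays include those of
Colbourn~\cite{Colbourn1984} for Latin squares, of Yato and
Seta~\cite{YatoS2003} for Sudoku, and of Gent, Jefferson, and
Nightingale~\cite{GentJN2017} for the $n$-queens problem. Easton and
Parker~\cite{EastonP2001} showed that three empty cells per row and column
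already make Latin squares hard to complete. Work on $4$-regular distance
magic graphs has concentrated on their possible
orders~\cite{KovarFK2012} and on special families, such as the
circulants~\cite{CichaczF2016,MiklavicS2021}.

\subsection{Key techniques---linear equations with pairwise distinct values}

Both problems ask for a solution to a sparse linear system in which the
unknowns exhaust a prescribed set of integers. In both, a reduction must use
up all the numbers that play no role in the encoding.

For magic squares we deal with this by starting from a finished pandiagonal
square and erasing some of its cells. The erased cells form groups of twelve.
The row and column sums allow each group to change in one way only: six of its
entries rise by some integer, and the other six fall by the same integer. Any
such change preserves the sums of all lines, so the only remaining requirement
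is that the erased numbers are permuted. We arrange these numbers in short
intervals. Small shifts permute the numbers inside the intervals and encode an
exact cover. Large shifts move numbers between intervals. Our arrangement
makes every large shift increase the sum of the squares of the interval
indices, whereas a permutation preserves this sum.

For graphs, the difficulty is that each vertex is both an unknown and an
equation, and no label can be repeated in order to copy a value. We therefore
store values as sums of two labels. A cyclic arrangement of vertices, which we
call a ring, forces any even number of such sums to agree up to sign.
It also has a free parameter, which we use to keep the labels distinct.
Rings suffice to express systems of homogeneous linear equations. A variable
is then made Boolean by combining distinctness, which makes it nonzero, with
repeated tripling, which turns the bound on the labels into a constant bound
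on the variable.

Several ingredients are known. Assembling a magic square from $4\times4$
squares with equal sums is classical~\cite{Andrews1917}. Our twelve-cell
configuration is a switching component in the sense of discrete
tomography~\cite{GardnerGP1999}, obtained from two of the linear placements of
queens on a torus studied by P\'olya~\cite{Polya1918}. Excluding unwanted
additive relations by strict convexity goes back to
Behrend~\cite{Behrend1946}. The hardness of numerical partition problems with
distinct numbers was established by Hulett, Will, and
Woeginger~\cite{HulettWW2008}. For distance magic graphs, we use the
description of labelings as kernel vectors of the adjacency
matrix~\cite{MiklavicS2021}, and the device of giving complementary labels to
two vertices with the same neighbors~\cite{MillerRS2003}. Finally,
Theorem~\ref{thm:algorithm} applies the determinant method for
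matchings~\cite{Lovasz1979}, in the form used for matchings of an exact
weight~\cite{CameriniGM1992,MulmuleyVV1987}, with one weight for each line.

\subsection{Organization}

Section~\ref{sect:lb} develops the two reductions and ends with the proofs of
Theorems~\ref{thm:square} and~\ref{thm:graph}. Section~\ref{sect:ub} gives the
algorithm for Theorem~\ref{thm:algorithm}.

\section{Lower bounds}
\label{sect:lb}

We first prepare an exact cover problem that comes with one known solution.
We then give the three ingredients for magic squares, followed by the rings
and the linear system that we need for graphs.

\subsection{Exact covers with a known solution}

An {\em exact cover} in a family of subsets of a finite universe is a
subfamily that partitions the universe. We assume that a formula has at least
one clause, and that each of its variables occurs in some clause. The next
lemma uses the cyclic gadget from the standard reduction to three-dimensional
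matching~\cite{GareyJ1979}.

\begin{Lem}[Exact cover by triples with a known solution]
\label{lem:cover}
Given a $3$-CNF formula $\varphi$ with $m$ clauses, one can compute in
polynomial time a family of $O(m)$ distinct triples on $O(m)$ elements, a
triple $s_0$ of the family, and an exact cover $\mathcal C_0$, such that
\begin{enumerate}
\item
$\mathcal C_0$ is the only exact cover that contains $s_0$; and
\item
the other exact covers are in bijection with the satisfying assignments
of $\varphi$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $U$ consist of the variables, the clauses, and the occurrences of literals
in $\varphi$. We first define a family $\mathcal F$ of subsets of $U$. For each
variable $x$ and each truth value, include the set consisting of $x$ and those
occurrences of $x$ that this value makes false. For each clause $C$ and each
nonempty set $T$ of occurrences in $C$, include $\{C\}\cup T$. An exact cover
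by these sets selects a value for each variable, and must then select for each
clause the set of all its true occurrences. Thus these exact covers correspond
bijectively to the satisfying assignments. Finally, include $U$ itself in
$\mathcal F$. This adds the single exact cover $\{U\}$. The total size of the
sets in $\mathcal F$ is $O(m)$.

Now start from the universe $U\times\{1,2,3\}$. For each $F\in\mathcal F$, put
$h=3|F|$ and list $F\times\{1,2,3\}$ as $e_0,\ldots,e_{h-1}$. Add new elements
$a_i,b_i,c_i$ for $i\in\Z_h$, private to $F$, and add the triples
\[
\{e_i,a_i,b_i\},\qquad
\{b_i,a_{i+1},c_i\},\qquad
\{c_{3j},c_{3j+1},c_{3j+2}\}
\]
for $i\in\Z_h$ and $0\leq j<|F|$. An exact cover induces a perfect matching of
the cycle $a_0,b_0,a_1,b_1,\ldots$. Hence, among the triples added for $F$, it
uses either precisely those of the first and third kinds, or precisely those of
the second kind. Both choices cover all the private elements. The first also
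covers $F\times\{1,2,3\}$, and the second covers nothing more. So exact covers
by triples correspond bijectively to exact covers in $\mathcal F$. Let
$\mathcal C_0$ correspond to $\{U\}$, and let $s_0$ be any triple of the first
kind added for $U$.
\end{proof}

\subsection{Pandiagonal squares with prescribed entries}

The following lemma provides the square from which we will erase cells.

\begin{Lem}[Prescribing entries]
\label{lem:host}
Let $n=4t$, and let $Z\subseteq\Z_n^2$ be a set of cells no two of which are
congruent modulo $t$ in both coordinates. Given an injective map
$\tau:Z\rightarrow\{0,1,\ldots,t^2-1\}$, one can construct in polynomial time
a pandiagonal square of order $n$ that has the entry $8\tau(z)+1$ in each cell
$z\in Z$.
\end{Lem}

\begin{proof}
Consider the array
\[
\begin{pmatrix}
 1& 8&13&12\\
14&11& 2& 7\\
 4& 5&16& 9\\
15&10& 3& 6
\end{pmatrix}
\]
indexed by $\Z_4^2$. Each of its sixteen lines has sum $34$ and contains
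exactly two entries that are at most~$8$. For $0\leq h<t^2$, form an array
$T_h$ by adding $8h$ to the entries that are at most $8$ and adding
$n^2-16-8h$ to the others. Every line of $T_h$ has sum $2(n^2+1)$. The entries
of $T_h$ are $8h+1,\ldots,8h+8$ and $n^2-8h-7,\ldots,n^2-8h$, so the arrays
$T_h$ together contain each of $1,\ldots,n^2$ exactly once.

Extend $Z$ to a set of representatives for the $t^2$ cosets of $t\Z_n^2$, and
extend $\tau$ to a bijection from these representatives to
$\{0,\ldots,t^2-1\}$. For each representative $z$ and each $(i,j)\in\Z_4^2$,
write $T_{\tau(z)}(i,j)$ in the cell $z+t(i,j)$. The cell $z$ receives
$8\tau(z)+1$. If $\lambda$ is one of the forms \eqref{eq:forms}, then
$\lambda(z+t(i,j))=\lambda(z)+t\lambda(i,j)$. Therefore a line of $\Z_n^2$
either misses the coset of $z$ or meets it in a line of $T_{\tau(z)}$. Every
line is thus a disjoint union of $t$ sets with sum $2(n^2+1)$, and its sum is
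$n(n^2+1)/2$.
\end{proof}

\subsection{Twelve-cell switches}

Let $G$ be a positive integer and let $n=28G$. For $0\leq g<G$, the
{\em switch} $g$ consists of six {\em positive} cells $p_{g,i}$ and six
{\em negative} cells $q_{g,i}$ of $\Z_n^2$, where
\[
p_{g,i}=(g,2g)+4G\,(i,2i),\qquad
q_{g,i}=(g,2g)+4G\,(i,3i),\qquad
i\in\Z_7\setminus\{0\}.
\]
To {\em shift} a switch by an integer $\delta$ is to add $\delta$ to the
entries in its positive cells and subtract $\delta$ from the entries in its
negative cells.

\begin{Lem}[Changes supported on switches]
\label{lem:switch}
The switches have the following properties.
\begin{enumerate}
\item
No two of their $12G$ cells are congruent modulo $7G$ in both coordinates.
\item
A line that contains any of these cells contains exactly two, namely one
positive and one negative cell of the same switch. In particular, shifts
preserve the sums of all lines.
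\item
Every change to the entries in these cells that preserves all row and column
sums consists of a shift of each switch.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), the first coordinate modulo $G$ determines $g$, and modulo $7G$ it
then determines $i$. The second coordinates of $p_{g,i}$ and $q_{g,i}$ differ
by $4Gi$, which is nonzero modulo $7G$.

For (2), the forms \eqref{eq:forms} take the value $\kappa g+4G\alpha i$ at
$p_{g,i}$ and the value $\kappa g+4G\beta i$ at $q_{g,i}$, where
\[
(\kappa,\alpha,\beta)=(1,1,1),\quad(2,2,3),\quad(3,3,4),\quad(1,1,2),
\]
respectively. Since $0\leq\kappa g<4G$, the value modulo $4G$ determines $g$.
Since $\alpha$ and $\beta$ are invertible modulo $7$, each of the six values
$\kappa g+4Gj$ with $j\in\Z_7\setminus\{0\}$ is taken at exactly one positive
cell and exactly one negative cell.

For (3), it follows from (2) that two switch cells in a common row or column
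change by opposite amounts. The cell $q_{g,i}$ shares a row with $p_{g,i}$ and
a column with $p_{g,5i}$. Thus $p_{g,i}$ and $p_{g,5i}$ change by the same
amount. As $5$ is a primitive root modulo $7$, all positive cells of the switch
change by the same amount, and all negative cells by its opposite.
\end{proof}

\subsection{Encoding exact covers by shifts}
\label{sect:encoding}

Consider a family of $\mu\geq1$ distinct triples on the elements
$0,1,\ldots,\nu-1$. Number the triples $1,2,\ldots,\mu$, and identify each
triple with its number. Put
\[
D=\mu+3,\qquad K=2D+1,\qquad G=\nu+3\mu.
\]
A {\em slot} is an integer $\pi=12e+4i+j$, where $e$ is an element,
$i\in\{0,1,2\}$, and $j\in\{0,1,2,3\}$. Its {\em sign} $\sigma(\pi)$ is $+1$ if
$j\in\{0,3\}$ and $-1$ if $j\in\{1,2\}$. Write $B_{e,i}$ for the set of the
four slots with given $e$ and $i$. The signs are chosen so that
\begin{equation}
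\label{eq:moments}
\sum_{\pi\in B_{e,i}}\sigma(\pi)=0
\qquad\text{and}\qquad
\sum_{\pi\in B_{e,i}}\sigma(\pi)\,\pi=0.
\end{equation}

We use $G$ switches: one named $e$ for each element $e$, and one named $(s,i)$
for each triple $s$ and each $i\in\{0,1,2\}$. Give the switch $e$ the slots in
$B_{e,0}\cup B_{e,1}\cup B_{e,2}$, and give the switch $(s,i)$ the slots in
$\bigcup_{e\in s}B_{e,i}$. Each switch has six slots of each sign. Assign
these bijectively to its cells, respecting signs.

A {\em state} assigns an integer $\delta_g$ to each switch $g$. It fills the
cell of $g$ that has the slot $\pi$ with the number $\val(\pi,\delta_g)$, where
\[
\val(\pi,\delta)=8\bigl(K\pi+D+\sigma(\pi)\delta\bigr)+1.
\]
For a number $x\equiv1\pmod 8$, call $\lfloor(x-1)/(8K)\rfloor$ its
{\em level}. If $|\delta|\leq D$, then $\val(\pi,\delta)$ has level $\pi$.
In particular, $\val$ is injective on the pairs with $|\delta|\leq D$.

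Define the lists
\[
\Lambda_{e,i}=\{s:e\in s\}\cup\{\mu+1+i\}\subseteq\{1,\ldots,D\},
\]
and let $X$ be the set of all numbers $\val(\pi,\delta)$ with $\pi\in B_{e,i}$
and $\delta\in\Lambda_{e,i}$ for some $e$ and $i$. A slot $\pi\in B_{e,i}$
belongs to the switch $e$ and to the switches $(s,i)$ with $e\in s$. Hence
the number of cells with slot $\pi$ equals $|\Lambda_{e,i}|$, which is also the
number of members of $X$ at level $\pi$. A state is {\em valid} if it uses
each member of $X$ exactly once.

\begin{Lem}[Valid states and exact covers]
\label{lem:states}
The valid states are in bijection with the exact covers. In the state
corresponding to $\mathcal C$, the value $\delta_e$ is the triple of
$\mathcal C$ that contains $e$, and
\[
\delta_{(s,i)}=
\begin{cases}
\mu+1+i&\text{if $s\in\mathcal C$};\\
s&\text{otherwise}.
\end{cases}
\]
\end{Lem}

\begin{proof}
The state defined by an exact cover has the following property:
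\begin{equation}
\label{eq:permute}
\text{for all $e,i$, the numbers $\delta_e$ and $\delta_{(s,i)}$, $s\ni e$,
list $\Lambda_{e,i}$ without repetition.}
\end{equation}
It is therefore valid. Different exact covers give different states.

Conversely, consider a valid state. Write $\delta_g=K\Delta_g+\rho_g$ with
integers $\Delta_g,\rho_g$ and $|\rho_g|\leq D$. The cell of $g$ with slot
$\pi$ receives a number at level $\pi+\sigma(\pi)\Delta_g$. By validity, the
multiset of these levels equals the multiset of the slots of the cells.
Comparing sums of squares and using \eqref{eq:moments}, we get
\[
0=\sum_g\ \sum_{\pi\text{ in }g}
\Bigl(\bigl(\pi+\sigma(\pi)\Delta_g\bigr)^2-\pi^2\Bigr)
=12\sum_g\Delta_g^2.
\]
So every $\Delta_g$ is zero. The cells with slot $\pi$ thus receive precisely
the members of $X$ at level $\pi$, and \eqref{eq:permute} holds.

It follows that $\delta_e$ lies in all three lists $\Lambda_{e,i}$, and so it
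is a triple containing $e$. Likewise, $\delta_{(s,i)}$ lies in $\Lambda_{e,i}$
for all three $e\in s$. Since the triples are distinct, it equals $s$ or
$\mu+1+i$. Now let $e\in s$. The only terms in \eqref{eq:permute} that can
equal $s$ are $\delta_e$ and $\delta_{(s,i)}$, and exactly one of them does.
Hence, for all $e\in s$ and all $i$,
\[
\delta_e=s\quad\Longleftrightarrow\quad\delta_{(s,i)}=\mu+1+i.
\]
Consequently $\mathcal C=\{s:\delta_{(s,0)}=\mu+1\}$ is an exact cover, and the
given state is the one defined by $\mathcal C$.
\end{proof}

\subsection{Rings and balanced labelings}

We now turn to graphs. For an integer labeling $\ell$ of the vertices and a
vertex set $P$, write $\ell(P)$ for the sum of the labels in $P$. Call $\ell$
{\em balanced} if every open neighborhood has sum zero.

In a distance magic labeling $f$ of a $4$-regular graph on $N$ vertices,
double counting shows that every neighborhood has sum $2(N+1)$. Substitute
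$\ell=2f-N-1$. For even $N$, we see that the graph is distance magic if and
only if it has a balanced labeling that uses each of
$\pm1,\pm3,\ldots,\pm(N-1)$ exactly once.

A {\em ring} of even length $h\geq2$ is a sequence of distinct vertices $v_i$
indexed by $i\in\Z_h$. Its {\em side} $i$ is the pair $P_i=\{v_i,v_{i+1}\}$,
which has {\em sign} $\varepsilon(P_i)=(-1)^i$. A ring of length two has two
different sides with the same vertex set. A {\em ring system} consists of
disjoint rings and a perfect matching $P\leftrightarrow P^*$ of all their
sides. We call a matched pair a {\em link}. We require that every link joins
two different rings, and that no two links join the same two rings.

The {\em graph} of a ring system joins both vertices of $P$ to both vertices
of $P^*$ for every link, and has no other edges. The neighborhood of $v_i$ is
the disjoint union $P_{i-1}^*\cup P_i^*$, so the graph is simple and
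$4$-regular. Consecutive vertices of a ring have a common neighbor. Hence the
graph is connected whenever the links connect all the rings.

\begin{Lem}[Balanced labelings of a ring system]
\label{lem:ring}
Let $\ell$ be an integer labeling of the graph of a ring system. In each ring
put $u_i=(-1)^{i+1}\ell(v_i)$. Then $\ell$ is balanced if and only if there are
integers $a_R$, one for each ring $R$, such that in every ring and for
every $i$,
\begin{equation}
\label{eq:steps}
u_{i+1}-u_i=\varepsilon(P_i)\,\varepsilon(P_i^*)\,a_{R_i},
\end{equation}
where $R_i$ is the ring that contains the side $P_i^*$. In this case
$a_R=\varepsilon(P)\ell(P^*)$ for every side $P$ of $R$.
\end{Lem}

\begin{proof}
The condition at the vertex $v_i$ is $\ell(P_{i-1}^*)+\ell(P_i^*)=0$. It holds
at all vertices of a ring $R$ exactly when $\varepsilon(P)\ell(P^*)$ has the
same value $a_R$ for all sides $P$ of $R$. Read from the other end of each
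link, these identities say that $\ell(P_i)=\varepsilon(P_i^*)a_{R_i}$. This is
\eqref{eq:steps}, because $u_{i+1}-u_i=\varepsilon(P_i)\ell(P_i)$.
\end{proof}

We call $a_R$ the {\em value} of $R$, and the right-hand sides of
\eqref{eq:steps} the {\em steps} of a ring. If values are chosen so that the
steps of each ring sum to zero, then any choice of $u_0$ in each ring gives a
balanced labeling.

\subsection{A linear system for hypergraph coloring}
\label{sect:system}

Deciding whether the vertices of a $3$-uniform hypergraph can be colored with
two colors so that no edge is monochromatic is
NP-complete~\cite{Lovasz1973}; see also~\cite[Problem SP4]{GareyJ1979}.
We may assume that the hypergraph is connected and has an edge. Indeed, two
components can be joined by an edge whose third vertex is new, and this does
not affect colorability.

Let $H=(W,E)$ be such a hypergraph, and let $k\geq3$ be an integer. We build a
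system of equations with coefficients $\pm1$, in which the order of the terms
matters. For each $v\in W\cup E$ and $0\leq j<k$, include
\begin{gather}
x_{v,j}-x'_{v,j}=0,\qquad x_{v,j}-x''_{v,j}=0,
\label{eq:copy}\\
x_{v,j}+x'_{v,j}+x''_{v,j}-x_{v,j+1}=0.
\label{eq:triple}
\end{gather}
For each edge $e=\{a,b,c\}$, include
\begin{gather}
z_{e,1}+z_{e,2}+z_{e,3}+z_{e,4}=0,
\label{eq:pad}\\
x_{a,0}+z_{e,1}+x_{b,0}+z_{e,2}+x_{c,0}+z_{e,3}+x_{e,0}+z_{e,4}=0.
\label{eq:edge}
\end{gather}
Finally, for each variable $x$ that so far occurs in an even number of
equations, introduce a new variable $x^\circ$ and include
\begin{equation}
\label{eq:parity}
x-x^\circ=0.
\end{equation}
There is at least one equation of this last form. Every equation has an even
number of distinct variables, and every variable now occurs in an odd number
of equations.

We turn the equations into a ring system $\mathcal R$. For an equation $C$
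with $h$ terms, numbered from $0$, create two rings $C^+$ and $C^-$ of length
$h$. For a variable $x$ that occurs in the equations $C_0,\ldots,C_{d-1}$,
create a ring of length $2d$, also named $x$. Suppose that term $i$ of $C_j$
is $\gamma x$. Since $d$ is odd, the sides $j$ and $j+d$ of the ring $x$ have
opposite signs. Link the one with sign $(-1)^i\gamma$ to side $i$ of $C_j^+$,
and link the other to side $i$ of $C_j^-$. The product of the two signs is
$\gamma$ for the first link and $-\gamma$ for the second. Thus the steps of
$C^+$ are the terms of $C$ evaluated at the values $a_x$, and the steps of
$C^-$ are their negatives.

Since $H$ is connected, the links connect all rings of $\mathcal R$. This
remains true after the ring of a variable $x^\circ$ is removed. Let $V$ be the
number of vertices of $\mathcal R$, so that $V=O(k(|W|+|E|))$. We take the
least $k\geq3$ for which
\begin{equation}
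\label{eq:size}
N=2\cdot3^k\geq20V^3.
\end{equation}
Then $N$ is bounded by a polynomial in $|W|+|E|$.

\begin{Lem}[Ring values from a coloring]
\label{lem:values}
If $H$ is two-colorable, then the rings of $\mathcal R$ can be given even
values such that the following holds in every ring. If $h$ is its length, then
its steps sum to zero, and the sums of its first $0,1,\ldots,h-1$ steps are
distinct and lie in an interval of length at most $N$.
\end{Lem}

\begin{proof}
For $v\in W$, set $x_{v,0}=2$ or $x_{v,0}=-2$ according to the color of $v$.
For $e=\{a,b,c\}$, set $x_{e,0}=-x_{a,0}-x_{b,0}-x_{c,0}$, which is $\pm2$,
and set $(z_{e,1},\ldots,z_{e,4})=(10,10,10,-30)$. The equations determine the
other variables, and all equations hold. Use this solution for the values of
the variable rings.

The partial sums in a two-term equation are $0,x$ with $0<|x|\leq N$. In
\eqref{eq:triple} they are $0,x,2x,3x$ with $0<|3x|\leq N$, and in
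\eqref{eq:pad} they are $0,10,20,30$. In \eqref{eq:edge}, the difference of two
partial sums is the sum of a nonempty run of terms among the first seven. Such
a run either is a single term $\pm2$, or contains a term $10$ and so has sum
at least $10-8>0$. Its sum has absolute value at most $38<N$. This proves the
claim for all rings $C^\pm$.

Give $C^+$ and $C^-$ a common value $w_C$, still to be chosen. In a variable
ring of length $2d$, step $j$ is $\pm w_{C_j}$ and step $j+d$ is its negative.
So the steps sum to zero. A proper nonempty cyclic interval of $\Z_{2d}$ is not
invariant under translation by $d$. Therefore the difference of any two partial
sums is a nonzero linear form in the $w_C$, with coefficients in $\{-1,0,1\}$.
There are at most $V^2$ such forms in all. Choose the $w_C$ one at a time from
$\{2,4,\ldots,2(V^2+1)\}$, so that no form vanishes when its last variable is
assigned. This is possible because each form forbids at most one choice. The
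partial sums are then distinct, and they differ by at most
$2d(V^2+1)\leq2V^3\leq N$.
\end{proof}

The free parameters of the rings will be set with the next lemma.

\begin{Lem}[Separating the labels]
\label{lem:offsets}
Assume \eqref{eq:size}. Let $A_1,A_2,\ldots$ be nonempty sets of even integers,
of total size at most $2V$, each contained in an interval of length at most
$N$. Then there are odd integers $o_1,o_2,\ldots$ such that the numbers
$|o_j+a|$, over all $j$ and all $a\in A_j$, are distinct and less than $N$.
\end{Lem}

\begin{proof}
Choose the $o_j$ in order. Suppose that $|A_j|=h$ and that $b$ absolute values
have already been used. These forbid at most $2hb$ choices of $o_j$. The
conditions $o_j+a\neq-(o_j+a')$ for distinct $a,a'\in A_j$ forbid at most $h^2$
more. Since $2hb+h^2\leq(h+b)^2\leq4V^2$, one of the $4V^2+1$ odd integers
nearest to $-(\min A_j+\max A_j)/2$ is permitted. For this choice and all
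$a\in A_j$, we have $|o_j+a|\leq N/2+4V^2+1<N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:square}}

Apply Lemma~\ref{lem:cover} to $\varphi$, and encode the resulting triples as
in Section~\ref{sect:encoding}. Put $t=7G$ and $n=28G=O(m)$.

Every member of $X$ has the form $8h+1$ with $0\leq h<12\nu K$. Since
$K\leq9\mu$ and $G^2\geq12\nu\mu$, we have $12\nu K\leq t^2$. The state of
$\mathcal C_0$ fills the switch cells with the members of $X$, without
repetition. By Lemma~\ref{lem:switch}(1) and Lemma~\ref{lem:host}, this filling
extends to a pandiagonal square $S_0$ of order $n$. Erase all the switch cells
from $S_0$ to obtain a partial square $S_1$. Its missing numbers are the
members of $X$, and by Lemma~\ref{lem:switch}(2) every line has at most two
empty cells.

By Lemma~\ref{lem:switch}(3), a semi-magic completion of $S_1$ is obtained
from $S_0$ by shifting the switches. It is therefore pandiagonal. Each shift
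is a multiple of $8$, because all members of $X$ are congruent modulo $8$.
So the entries in the switch cells come from a state, and this state is valid.
Conversely, a valid state gives a square that differs from $S_0$ by shifts,
and hence a pandiagonal completion of $S_1$. By Lemma~\ref{lem:states}, the
semi-magic completions of $S_1$ correspond bijectively to the exact covers.
In particular, $S_0$ is the only one if and only if $\varphi$ is
unsatisfiable. This proves coNP-hardness of uniqueness for all three kinds of
squares.

Now take one cell of the switch $(s_0,0)$, say with slot $\pi$, and fill it
with $\val(\pi,s_0)$. This number lies in $X$, so the result is again a partial
square $S_2$. By Lemma~\ref{lem:states}, the semi-magic completions of $S_2$
correspond to the exact covers that avoid $s_0$. By Lemma~\ref{lem:cover},
these correspond to the satisfying assignments of $\varphi$. Thus $S_2$ has
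the three stated properties, and it is computed in polynomial time. Membership
in NP, \#P, and coNP follows because a completion can be checked in polynomial
time. \qed

\subsection{Proof of Theorem~\ref{thm:graph}}

The problem is in NP. Given a connected hypergraph $H$, construct
$\mathcal R$ and $N$ as in Section~\ref{sect:system}. Fix one variable
$x^\circ$ from an equation \eqref{eq:parity}. Its ring has length two. Let $P$
and $Q$ be the sides linked to its sides $0$ and $1$, respectively. Remove this
ring to obtain $\mathcal R_1$, in which $P$ and $Q$ are unlinked. Let
$\mathcal R_2$ be a disjoint copy of $\mathcal R_1$, with unlinked sides
$\bar P$ and $\bar Q$.

Add four rings $Y_1,Y_2,Z_1,Z_2$ of length four, and add $M=N/2-V-6\geq1$
rings $T_1,\ldots,T_M$ of length two. Write $R[i]$ for side $i$ of a ring $R$.
Add the links
\[
\begin{aligned}
Y_1[0]&\leftrightarrow P,&
Y_1[1]&\leftrightarrow Z_1[2],&
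Y_1[2]&\leftrightarrow\bar Q,&
Y_1[3]&\leftrightarrow Z_2[2],\\
Y_2[0]&\leftrightarrow Q,&
Y_2[1]&\leftrightarrow Z_1[0],&
Y_2[2]&\leftrightarrow\bar P,&
Y_2[3]&\leftrightarrow Z_2[0],\\
Z_1[1]&\leftrightarrow Z_2[1],&
Z_1[3]&\leftrightarrow T_1[0],&
T_j[1]&\leftrightarrow T_{j+1}[0],&
T_M[1]&\leftrightarrow Z_2[3],
\end{aligned}
\]
where $1\leq j<M$. The result is a ring system whose links connect all the
rings. Its graph $\Gamma$ is connected, simple, and $4$-regular, and it has
$2(V-2)+16+2M=N$ vertices. It is constructed in polynomial time. We claim that
$\Gamma$ is distance magic if and only if $H$ is two-colorable.

Suppose first that $\Gamma$ has a balanced labeling $\ell$ that uses each of
$\pm1,\pm3,\ldots,\pm(N-1)$ once. By Lemma~\ref{lem:ring}, the value of each
ring is, up to sign, a sum of two labels. It is therefore even and has absolute
value less than $2N$. Assign to each variable occurring in
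\eqref{eq:copy}--\eqref{eq:edge} the value of its ring in $\mathcal R_1$. The
links of the rings for these equations were not changed, and the steps of every
ring sum to zero. So these equations all hold.

In the ring $C^+$ for \eqref{eq:triple} with $j=0$, we have
\[
2x_{v,0}=x_{v,0}+x'_{v,0}=u_2-u_0=\ell(v_0)-\ell(v_2)\neq0.
\]
Moreover, $3^k|x_{v,0}|=|x_{v,k}|<2N=4\cdot3^k$. Since $x_{v,0}$ is even, it
follows that $x_{v,0}=\pm2$ for all $v\in W\cup E$. Subtracting \eqref{eq:pad}
from \eqref{eq:edge} gives $x_{a,0}+x_{b,0}+x_{c,0}=\pm2$ for every edge
$\{a,b,c\}$. Hence the signs of the $x_{v,0}$ form a two-coloring of $H$ with
no monochromatic edge.

Conversely, suppose that $H$ is two-colorable, and take the values from
Lemma~\ref{lem:values}. Any choice of $u_0$ in each ring of $\mathcal R$ gives
a balanced labeling of $\mathcal R$, and the sums of the sides do not depend on
these choices. Let $y$ be the value of the ring $x^\circ$, and let $b$ be the
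sum of its two labels. Then $\ell(P)=y$ and $\ell(Q)=-y$. Up to sign, $b$ is a
step of the ring $x^\circ$ and $y$ is a step of a ring linked to it. So both
are even, nonzero, and at most $N$ in absolute value.

Apply Lemma~\ref{lem:offsets} to the sets of partial sums of the rings in
$\mathcal R_1$, together with a set $\{0,-b\}$ for each of $Y_1,Y_2$ and a set
$\{0,-y\}$ for each of $Z_1,Z_2$. The total size is $V+6\leq2V$. Using the
resulting odd offsets, label $\Gamma$ as follows.
\begin{enumerate}
\item
In each ring of $\mathcal R_1$, take its offset as $u_0$ and use
\eqref{eq:steps}, with the steps that the ring had in $\mathcal R$. Give each
vertex of $\mathcal R_2$ the negative of the label of its counterpart in
$\mathcal R_1$.
\item
If $o$ is the offset for one of $Y_1,Y_2,Z_1,Z_2$, label its vertices
$(o,\,c-o,\,o-c,\,-o)$, where $c=b$ for $Y_1,Y_2$ and $c=y$ for $Z_1,Z_2$.
Its sides then have the sums $(c,0,-c,0)$.
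\item
So far, $V+6$ distinct odd absolute values below $N$ have been used, each once
with each sign. Exactly $M$ remain. Give each ring $T_j$ one of them, with
both signs. Its sides then have sum zero.
\end{enumerate}
This uses each of $\pm1,\pm3,\ldots,\pm(N-1)$ exactly once.

It remains to check that the labeling is balanced. The sides linked to $P$ and
$Q$ have sum $b$, as they did in $\mathcal R$. The sides linked to $\bar P$ and
$\bar Q$ have sum $-b$. Hence all vertices of $\mathcal R_1$ and $\mathcal R_2$
have neighborhood sum zero. In cyclic order, the sides linked to $Y_1$ have the
sums $(y,-y,y,-y)$, and those linked to $Y_2$ have the sums $(-y,y,-y,y)$.
Every side linked to $Z_1$, $Z_2$, or some $T_j$ has sum zero. So all remaining
neighborhood sums vanish too, and $\Gamma$ is distance magic. \qed

\section{An upper bound for general partial squares}
\label{sect:ub}

In this section we prove Theorem~\ref{thm:algorithm}. Let a partial square of
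order $n\geq2$ be given. Let $Z$ be its set of empty cells and $X$ its set of
missing numbers, so that $|Z|=|X|\leq n^2$. Let $\mathcal L$ be the set of at
most $4n$ lines whose sums are prescribed. For $L\in\mathcal L$, let $t_L$ be
the magic constant minus the sum of the given entries on $L$. We reject if
some $t_L$ is negative. Otherwise $0\leq t_L\leq n^3$ for every $L$.

\subsection{Completions as terms of a determinant}

Take an indeterminate $r_{z,x}$ for each $(z,x)\in Z\times X$ and an
indeterminate $y_L$ for each $L\in\mathcal L$. Fix orders on $Z$ and $X$, and
define a matrix by
\[
A_{z,x}(r,y)=r_{z,x}\prod_{L\in\mathcal L:\,z\in L}y_L^{\,x}.
\]
Let $\Phi(r)$ be the coefficient of $\prod_{L\in\mathcal L}y_L^{t_L}$ in
$\det A(r,y)$.

\begin{Lem}[Extracting the completions]
\label{lem:det}
Let $p\geq n^3+2$ be a prime. The polynomial $\Phi$ has degree at most $n^2$,
and it is nonzero over $\F_p$ if and only if some completion has the magic
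constant as its sum on every line in $\mathcal L$. Moreover, over $\F_p$,
\begin{equation}
\label{eq:extract}
\Phi(r)=(-1)^{|\mathcal L|}
\sum_{y\in(\F_p^\times)^{\mathcal L}}
\det A(r,y)\prod_{L\in\mathcal L}y_L^{-t_L}.
\end{equation}
\end{Lem}

\begin{proof}
A bijection $f:Z\rightarrow X$ contributes to the determinant the term
\[
\pm\prod_{z\in Z}r_{z,f(z)}\prod_{L\in\mathcal L}y_L^{d_L},
\qquad\text{where}\qquad
d_L=\sum_{z\in Z\cap L}f(z).
\]
It contributes to $\Phi$ exactly when it gives a completion with the required
sums. Different bijections have different monomials in $r$, so these terms do
not cancel. This proves the first assertion.

For each $f$ and $L$, we have $0\leq d_L\leq n^3$ and hence $|d_L-t_L|<p-1$.
The sum of $y_L^{d_L-t_L}$ over $\F_p^\times$ is therefore $-1$ if $d_L=t_L$,
and zero otherwise. Applying this to every term gives \eqref{eq:extract}.
\end{proof}

\subsection{Evaluating the coefficient}

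By Bertrand's postulate there is a prime $p$ with $n^3+2\leq p\leq2n^3+2$, and
we can find it by trial division. Choose the $r_{z,x}$ independently and
uniformly from $\F_p$. Evaluate \eqref{eq:extract} one summand at a time, and
accept if the result is nonzero.

If no completion of the required kind exists, the algorithm always rejects.
Otherwise, by Lemma~\ref{lem:det} and the Schwartz--Zippel
lemma~\cite{Schwartz1980,Zippel1979}, it rejects with probability at most
$n^2/p<1/2$. There are at most $(2n^3+1)^{4n}=n^{O(n)}$ summands, and Gaussian
elimination evaluates each of them in polynomial time. Between summands we
store only $r$, the current point $y$, and the running total, so the space is
polynomial in $n$. This proves Theorem~\ref{thm:algorithm}. \qed

\end{document}
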